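\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CW}{{\mathcal W}}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Pointwise divergence of multiple averages]{Entropy and pointwise divergence of multiple ergodic averages for several commuting transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Furstenberg--Bergelson--Leibman conjecture, for Ces\`aro averages in one variable, becomes false when a term of subpolynomial growth is added to the exponent $n^2$, although the pointwise theorem for one function survives this change. We prove a multilinear version of Bourgain's entropy criterion. We also show that Bourgain's double recurrence theorem fails along some F{\o}lner sequences that satisfy the pointwise ergodic theorem, whereas averages along cubes converge almost everywhere along every such sequence.
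\end{abstract}

\maketitle

\section{Introduction}
\subsection{Results}
Throughout, a system is a probability space together with finitely many commuting invertible measure preserving transformations. Multiple ergodic averages with polynomial exponents are conjectured to converge almost everywhere in every system. Our first result shows that this is unstable, for a reason that averages of one function do not detect.

\begin{theorem}\label{curve}
Let $a(n)=\lfloor n^2+e^{\sqrt{\log n}}\rfloor$.
\begin{enumerate}
\item[(i)] For every system $(X,\mu,T,S)$ and every $f\in L^\infty(\mu)$, the averages $\frac1N\sum_{n=1}^Nf(T^nS^{a(n)}x)$ converge almost everywhere.
\item[(ii)] There are a system $(X,\mu,T_0,T_1,T_2,S_0,S_1,S_2)$ and functions $f_0,f_1,f_2$ of modulus $1$ such that the averages
\begin{equation}\label{triple}
A_N(x)=\frac1N\sum_{n=1}^N\prod_{i=0}^2f_i(T_i^nS_i^{a(n)}x)
\end{equation}
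tend to $0$ in $L^2(\mu)$, while $\limsup_N|A_N(x)|=1$ almost everywhere.
\end{enumerate}
\end{theorem}

For F{\o}lner sequences, the mechanism behind (ii) gives a general necessary condition for pointwise convergence. Let $(\Phi_N)$ be a F{\o}lner sequence in $\Z^k$. Given commuting measure preserving $\Z^k$-actions $T_1,\dots,T_d$ and bounded functions $f_1,\dots,f_d$, consider
\begin{equation}\label{folner}
\frac1{|\Phi_N|}\sum_{v\in\Phi_N}T_1^vf_1\cdots T_d^vf_d.
\end{equation}
These averages always converge in $L^2$ \cite{Au}. We call $(\Phi_N)$ \emph{$d$-good} if they always converge almost everywhere.

\begin{theorem}\label{entropy}
Let $d\geq1$ and let $(\Phi_N)$ be a $(d+1)$-good F{\o}lner sequence in $\Z^k$. For every $\delta>0$ there is $C$ with the following property. For all commuting $\Z^k$-actions $T_1,\dots,T_d$ and all functions $f_1,\dots,f_d$ with values in $[-1,1]$, every $\delta$-separated subset in $L^2$ of the averages \eqref{folner} has at most $C$ elements.
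\end{theorem}

Divergence already occurs for two functions and a single action, and even for a single transformation.

\begin{theorem}\label{double}
\begin{enumerate}
\item[(i)] Let $k\geq2$, $\omega_N\to\infty$ and $\omega_N=o(N)$. The annuli
$$\Phi_N=\{v\in\Z^k: N\leq|v|<N+\omega_N\}$$
form a $1$-good F{\o}lner sequence. There are an ergodic $\Z^k$-action $T$ and a function $f$ with values $\pm1$ such that the averages
\begin{equation}\label{bourgain}
\frac1{|\Phi_N|}\sum_{v\in\Phi_N}f(T^vx)f(T^{-v}x)
\end{equation}
have upper limit $1$ and lower limit $-1$ almost everywhere.
\item[(ii)] The same divergence occurs for a F{\o}lner sequence in $\Z$ along which the pointwise ergodic theorem holds in $L^p$ for all $p>1$.
\end{enumerate}
\end{theorem}

The averages along cubes studied by Chu \cite{C} behave in the opposite way.

\begin{theorem}\label{cubes}
Let $(\Phi_N)$ be a $1$-good F{\o}lner sequence in $\Z^d$. For every system $(X,\mu,T_1,\dots,T_d)$ and all bounded functions $f_\epsilon$, the averages
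\begin{equation}\label{cube}
\frac1{|\Phi_N|}\sum_{n\in\Phi_N}\ \prod_{\epsilon\in\{0,1\}^d\setminus\{0\}}T_1^{n_1\epsilon_1}\cdots T_d^{n_d\epsilon_d}f_\epsilon
\end{equation}
converge almost everywhere. The same holds for the boxes $\prod_i[0,N_i)$ as $\min_iN_i\to\infty$.
\end{theorem}

Over boxes, the averages \eqref{cube} satisfy no uniform entropy bound (Proposition~\ref{large}). So pointwise convergence of a given multilinear average does not imply a uniform entropy bound for that same average.

\subsection{History of the problem}
Norm convergence for commuting transformations is due to Tao \cite{T}, with further proofs by Austin \cite{Au} and Host \cite{H}. Walsh \cite{W} treated polynomial exponents. The pointwise conjecture is stated in \cite{BL}. Bourgain proved it for one function of one transformation \cite{B2} and for two linear powers of one transformation \cite{B3}. Krause, Mirek and Tao \cite{KMT} proved the first nonlinear case with two functions. Kosz, Mirek, Peluse, Wan and Wright \cite{K} settled polynomials of distinct degrees, and the recent preprint \cite{O} treats arithmetic progressions for mixing transformations.

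We do not settle the polynomial conjecture itself: the perturbation in Theorem~\ref{curve} is essential to our proof. Nor do we prove that \eqref{triple} converges in norm in every system.

For one function, exponents from Hardy fields were studied by Boshernitzan, Kolesnik, Quas and Wierdl \cite{BKQW}. It is classical that averages over short moving intervals can diverge \cite{AJ,BJR}. In Theorem~\ref{curve} such an interval is hidden in the quantity $a(n)-n^2$, which three functions can detect. The model for Theorem~\ref{entropy} is Bourgain's criterion for linear operators \cite{B1}. Tempered F{\o}lner sequences are $1$-good by a theorem of Lindenstrauss \cite{Li}.

Pointwise convergence along cubes was proved by Assani \cite{As} for one transformation; see also \cite{CF}. Donoso and Sun \cite{DS} proved it for commuting transformations and $\Phi_N=[0,N)^d$.

\subsection{Methods}
For linear operators, the Banach principle turns examples at finitely many scales into a divergent average. Here we combine examples by multiplying them, and each factor tends to destroy the correlations produced by the later ones. To prevent this, we make the early factors periodic and use an independent copy of the next factor on each residue class. If that factor has large entropy, then for some $N$ its copies match the early factors on all classes at once.

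We assemble the examples by a category argument, a device used for divergence results in \cite{dJR}. The proof of Theorem~\ref{cubes} follows Chu's induction on Host's magic extension, with a pointwise estimate in place of the estimate in norm.

\section{Words and lower bound}
\subsection{Notation and definitions}
We write $\avg$ for the mean over a finite set, $e(t)=e^{2\pi it}$, and $\norm t$ for the distance from $t\in\R$ to $\Z$. We use the theorem of Dunford and Zygmund \cite{Du,Z}: ergodic averages of a bounded function over boxes $\prod_i[0,N_i)$ converge almost everywhere as $\min_iN_i\to\infty$.

Spaces of probability measures carry the weak topology. To \emph{periodize} a stationary random field on $\Z^m$, we restrict it to a box, extend it periodically, and translate it by an independent uniform element of the box. The result is stationary, and its law tends to the original law as the sides of the box tend to infinity.

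\begin{definition}
Fix $k$, $d$ and a group $U$, either $\{\pm1\}$ or the unit circle. A random function $w\colon\Z^k\to U$ is a \emph{word} if it has the law of
$$v\longmapsto\prod_{i=0}^df_i(T_i^vx)$$
for some commuting $\Z^k$-actions $T_0,\dots,T_d$ and some $U$-valued functions $f_i$. The set of laws of words is denoted by $\CW$.
\end{definition}

\begin{lemma}\label{words}
\begin{enumerate}
\item[(i)] $\CW$ is compact, and laws of words that are periodic modulo some integer $Q$ are dense in it.
\item[(ii)] A product of two independent words is a word.
\item[(iii)] If $b_z$, $z\in(\Z/Q\Z)^k$, are independent copies of a word $b$, then $v\mapsto b_{v\bmod Q}(v)$ is a word.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $(u_0,\dots,u_d)\mapsto\bigl(f_i(T_0^{u_0}\cdots T_d^{u_d}x)\bigr)_{0\leq i\leq d}$ is stationary. Conversely, every stationary $U^{d+1}$-valued field on $\Z^{k(d+1)}$ arises in this way from the shifts. Thus $\CW$ is a continuous image of the compact set of stationary laws, and periodization gives the rest of (i).

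For (ii), take the product system.

For (iii), let $b$ come from a system $X$ and put $Z=(\Z/Q\Z)^k$. On $X^Z\times Z$ use the actions and functions
$$((x_z)_z,t)\mapsto((T_i^vx_z)_z,t+v),\qquad((x_z)_z,t)\mapsto f_i(x_t).$$
The resulting word is $v\mapsto\prod_if_i(T_i^vx_{t+v})$, and the points $x_{t+z}$, $z\in Z$, are independent.
\end{proof}

\subsection{Lower bound}
In this subsection $U=\{\pm1\}$ and $A_Nw=\avg_{v\in\Phi_N}w(v)$. We assume that the conclusion of Theorem~\ref{entropy} fails for some $\delta>0$. The first step produces words of large entropy that are trivial near the origin.

\begin{lemma}\label{slow}
For all positive integers $K,n,\rho$ there are a word $b$ and indices $N_1,\dots,N_K\geq n$ such that the variables $A_{N_j}b$ are $\delta/2$-separated in $L^2$, and $b=1$ on $[-\rho,\rho]^k$ with probability at least $1-1/\rho$.
\end{lemma}

\begin{proof}
Put $H=2k\rho^2$. Increase $n$ so that $|\Phi_N\triangle(\Phi_N+h)|\leq\delta|\Phi_N|/4$ for all $N\geq n$ and $h\in[-H,H]^k$. By assumption there are actions $T_1,\dots,T_d$ on a space $X$, functions $f_i$ with values in $[-1,1]$, and $K$ indices $N_j\geq n$ at which the averages \eqref{folner} are $\delta$-separated.

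We may assume that the $f_i$ have values $\pm1$. Indeed, take the product with the Bernoulli system given by independent uniform variables $t_{u,i}\in[-1,1]$, where $u\in\Z^{kd}$ and $1\leq i\leq d$. Replace $f_i$ by the sign of $f_i-t_{0,i}$. The old averages are the conditional expectations of the new ones, so distances do not decrease.

For $z\in(\Z/H\Z)^k$, let $[z]$ be its representative in $[0,H)^k$. Adjoin to $X$ independent uniform variables $z\in(\Z/H\Z)^k$ and $r\in[0,H)^k\cap\Z^k$. Put
$$T_i^v(x,z,r)=(T_i^vx,z+v,r),\qquad g_i(x,z,r)=f_i(T_i^{r-[z]}x).$$
Then
$$u(v):=\prod_{i=1}^dT_i^vg_i=\prod_{i=1}^df_i(T_i^{v+r-[z+v]}x).$$
For each $v$, the point $[z+v]$ is uniform in $[0,H)^k$. By the choice of $n$, the function $\E(A_{N_j}u\mid x)$ is therefore within $\delta/4$ of the corresponding average \eqref{folner}. Hence the $A_{N_j}u$ are $\delta/2$-separated.

If $[z]\in[\rho,H-\rho)^k$, which has probability at least $1-1/\rho$, then $u$ is constant on $[-\rho,\rho]^k$. Take $b(v)=u(0)u(v)$. This is the word obtained by adding the trivial action $T_0$ and the function $g_0=g_1\cdots g_d$.
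\end{proof}

Put $c=\delta^2/80$ and
$$O_n=\{w:|A_Nw-A_{N'}w|>c\text{ for some }N,N'\geq n\}.$$

\begin{proposition}\label{dense}
For every $n$, the set $\{\lambda\in\CW:\lambda(O_n)>c\}$ is open and dense in $\CW$.
\end{proposition}

\begin{proof}
It is open because $O_n$ is open. Let $w$ be a word of period $Q$, and put $Z=(\Z/Q\Z)^k$ and $J=|Z|$. Since $O_n$ decreases with $n$, we may assume that for $N\geq n$ each class modulo $Q$ contains at most $2|\Phi_N|/J$ points of $\Phi_N$.

Take $b$ from Lemma~\ref{slow}, with $K$ large in terms of $J$ and $\delta$. Let $b_z$, $z\in Z$, be copies of $b$, independent of each other and of $w$. By Lemma~\ref{words},
$$w'(v)=w(v)\,b_{v\bmod Q}(v)$$
is a word. It agrees with $w$ on $[-\rho,\rho]^k$ with probability at least $1-J/\rho$. As $\rho$ is arbitrary, it suffices to prove that $w'\in O_n$ with probability greater than $c$. We condition on $w$ from now on.

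Write
$$B_{j,z}=\frac J{|\Phi_{N_j}|}\sum_{v\in\Phi_{N_j},\ v\equiv z}b_z(v),\qquad\text{so that}\qquad A_{N_j}w'=\avg_{z\in Z}w(z)B_{j,z}.$$
We have $|B_{j,z}|\leq2$. Let $\eta$ be small and $M$ large in terms of $J$ and $\delta$. If $K$ is large enough, Ramsey's theorem gives $2M$ indices, relabelled $1,\dots,2M$, with the following property. For each $z$, the numbers $\E B_{j,z}$ lie in an interval of length $\eta$, and so do the numbers $\E B_{j,z}B_{j',z}$ with $j\neq j'$.

Put $D_{m,z}=B_{2m,z}-B_{2m-1,z}$ for $1\leq m\leq M$. Then $|D_{m,z}|\leq4$, and for $m\neq m'$,
$$|\E D_{m,z}|\leq\eta,\qquad|\E D_{m,z}D_{m',z}|\leq2\eta,\qquad\avg_z\E D_{m,z}^2\geq\delta^2/4.$$
For the last inequality, replace every $b_z$ by $b$. This does not change the left side, and it turns $\avg_zD_{m,z}$ into $A_{N_{2m}}b-A_{N_{2m-1}}b$. Now use convexity.

Consider the differences and the Riesz products
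$$X_m=A_{N_{2m}}w'-A_{N_{2m-1}}w'=\avg_zw(z)D_{m,z},\qquad Y_m=\prod_{z\in Z}\Bigl(1+\frac{w(z)D_{m,z}}4\Bigr).$$
We have $0\leq Y_m\leq2^J$. By independence in $z$, for $m\neq m'$,
$$\E Y_m=1+O_J(\eta),\qquad\E Y_mY_{m'}=1+O_J(\eta),$$
$$\E X_mY_m=\frac14\avg_z\E D_{m,z}^2+O_J(\eta)\geq5c-O_J(\eta).$$
Thus $Y=\avg_mY_m$ satisfies $\norm{Y-1}_2^2\leq4^J/M+O_J(\eta)$. Since $X^*=\max_m|X_m|$ is at most $2$,
$$\E X^*\geq\E X^*Y-2\norm{Y-1}_2\geq\avg_m\E X_mY_m-2\norm{Y-1}_2\geq4c.$$
Hence $X^*>c$ with probability at least $3c/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{entropy}]
Suppose that the conclusion fails. By Proposition~\ref{dense} and Baire's theorem, some $\lambda\in\CW$ satisfies $\lambda(O_n)>c$ for all $n$. Then $\lambda(\bigcap_nO_n)\geq c$, and $A_Nw$ diverges on this intersection. So $(\Phi_N)$ is not $(d+1)$-good.
\end{proof}

\section{The case of the perturbed parabola}
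Put $B(t)=e^{\sqrt{\log t}}$, $r(n)=\lfloor B(n)\rfloor$ and $\gamma(n)=(n,a(n))$. The polynomial $q(v)=v_2-v_1^2$ satisfies $q(\gamma(n))=r(n)$. In this section $k=d=2$ and $U$ is the unit circle.

\begin{lemma}\label{phase}
For every real random variable $\theta$, the function $v\mapsto e(\theta q(v))$ is a word.
\end{lemma}

\begin{proof}
We keep $\theta$ as an invariant coordinate. On $\T^3$ let
$$T(x,y,t)=(x-\theta,y+x,t),\qquad S(x,y,t)=(x,y,t+\theta),$$
and let $f_0=e(y-t)$, $f_1=e(t-2y)$, $f_2=e(y)$. The second coordinate of $T^n(x,y,t)$ is $y+nx-\binom n2\theta$. Therefore
$$f_0\cdot T^{v_1}S^{v_2}f_1\cdot T^{2v_1}f_2=e(\theta q(v)).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curve}(ii)]
Let $\eta_j=2^{-j}$ and $Q_1=1$. Given $Q_j$, we choose integers $\Lambda_j,I_j,M_j$ as follows and put $Q_{j+1}=Q_jI_jM_j$.

Let $Z_j=(\Z/Q_j\Z)^2$. Consider this property of a vector $t\in[0,1]^{Z_j}$:
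\begin{equation}\label{net}
\text{every point of $\T^{Z_j}$ is at distance less than $\eta_j$ from }\{st:1\leq s\leq\Lambda_j\}.
\end{equation}
For almost every $t$, the ray $\{st:s\geq1\}$ is dense in the torus. So we can choose $\Lambda_j$ such that \eqref{net} holds on a set of measure greater than $1-\eta_j$. This set is open. Hence we can choose $I_j\geq j$ such that a uniform random element $t^{(j)}$ of $\{1/I_j,2/I_j,\dots,1\}^{Z_j}$ satisfies \eqref{net} with probability greater than $1-\eta_j$. We take the $t^{(j)}$ independent.

Finally, choose $M_j$ so large that:
\begin{enumerate}
\item[(a)] $M_j\geq2^j(\Lambda_i+1)M_i$ for all $i<j$;
\item[(b)] for every $s\in[1,\Lambda_j]$ there is $N\geq j$ such that $|r(n)/M_j-s|\leq\eta_j$ whenever $\eta_jN\leq n\leq N$.
\end{enumerate}
For (b), take the least $N$ with $B(N)\geq sM_j$. This works for large $M_j$ because $B$ increases to infinity and $B(\eta_jN)/B(N)\to1$.

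By Lemmas~\ref{phase} and \ref{words}(iii),
$$w_j(v)=e\bigl(t^{(j)}_{v\bmod Q_j}\,q(v)/M_j\bigr)$$
is a word, and it has period $Q_{j+1}$. By (a), the product $w=\prod_jw_j$ converges at every $v$. It is a word by Lemma~\ref{words}(i) and (ii). So $A_N=\avg_{n\leq N}w(\gamma(n))$ has the law of a sequence of averages \eqref{triple}.

Almost surely, $t^{(j)}$ satisfies \eqref{net} for all large $j$. Fix such a $j$. The product $w_1\cdots w_{j-1}$ is a function on $Z_j$, so there is $s\in[1,\Lambda_j]$ with
$$(w_1\cdots w_{j-1})(z)\,e(st^{(j)}_z)=1+O(\eta_j)\qquad\text{for all }z\in Z_j.$$
Take $N$ from (b) and let $\eta_jN\leq n\leq N$. Then $(w_1\cdots w_j)(\gamma(n))=1+O(\eta_j)$. By (a), the remaining factors change the phase by at most $\sum_{i>j}r(n)/M_i\leq\eta_j$. Thus $A_N=1+O(\eta_j)$, and $\limsup_N|A_N|=1$ almost surely.

It remains to estimate the norm. Fix $j$. If $n\not\equiv n'\pmod{Q_j}$, then $w_j(\gamma(n))$ and $w_j(\gamma(n'))$ are independent. Since the words $w_i$ are independent too,
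$$\bigl|\E\,w(\gamma(n))\overline{w(\gamma(n'))}\bigr|\leq\varphi(r(n)),\qquad\varphi(m)=\Bigl|\avg_{1\leq i\leq I_j}e\Bigl(\frac{im}{I_jM_j}\Bigr)\Bigr|.$$
The mean square of $\varphi$ over a period is $1/I_j$. The derivative $B'(t)$ eventually decreases to $0$ and $tB'(t)\to\infty$. By Fej\'er's theorem, $r(n)$ is therefore equidistributed modulo every integer. It follows that
$$\limsup_N\E|A_N|^2\leq Q_j^{-1}+I_j^{-1/2}.$$
Let $j\to\infty$.
\end{proof}

For part (i) we use two standard estimates.
\begin{itemize}
\item The Kusmin--Landau inequality \cite{GK}: if $\phi'$ is monotone and $\norm{\phi'}\geq\lambda$ on an interval $I$, then $\sum_{n\in I}e(\phi(n))\ll1/\lambda$.
\item Weyl's inequality \cite[Section 4]{GT}: if $|\avg_{n\in I}e(\alpha n+\beta n^2)|\geq\eta$ and $\eta<1/2$, then $\norm{m\beta}\ll\eta^{-O(1)}|I|^{-2}$ for some positive integer $m\ll\eta^{-O(1)}$.
\end{itemize}

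\begin{proposition}\label{weyl}
For $|\alpha|,|\beta|\leq1/2$, put $R_N=N|\alpha|+N^2|\beta|$. Then
$$m_N(\alpha,\beta):=\avg_{n\leq N}e(\alpha n+\beta a(n))\ll\frac1{\log N}+R_N^{-1/2}.$$
\end{proposition}

\begin{proof}
Let $N$ be large, $\ell=\log N$ and $\kappa=B(N)^{-1/4}$. Note that $B(N)=N^{o(1)}$ and that $B(N)$ exceeds every fixed power of $\ell$. We claim that for every $A$, uniformly in $\alpha,\beta$ and $\kappa\leq|\lambda|\leq\ell^4$,
\begin{equation}\label{claim}
\avg_{n\leq N}e(\alpha n+\beta n^2+\lambda B(n))\ll_A\ell^{-A}.
\end{equation}
We may discard the terms with $n<N/\ell^A$. On $[N/\ell^A,N]$ we have, for each fixed $j\geq1$,
$$B^{(j)}(t)\sim(-1)^{j-1}(j-1)!\,\frac{B(N)}{2t^j\sqrt\ell}.$$
Three applications of the Cauchy--Schwarz inequality remove the quadratic polynomial. They bound the eighth power of the modulus of the remaining average by a constant times
$$N^{-4}\sum_{|h_1|,|h_2|,|h_3|<N}\Bigl|\sum_ne\bigl(\lambda\Delta_{h_1}\Delta_{h_2}\Delta_{h_3}B(n)\bigr)\Bigr|.$$
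Here $n$ runs over the interval on which all eight arguments lie in $[N/\ell^A,N]$. Triples with some $|h_i|<N/\ell^{8A}$ contribute $O(\ell^{-8A})$. For the other triples, the derivative of the phase is monotone, and its modulus lies between $B(N)^{1/2}/N$ and $1/2$. The Kusmin--Landau inequality now gives \eqref{claim}.

Suppose first that $|\beta|\geq\kappa$. Write
$$e(\beta a(n))=e(\beta n^2+\beta B(n))\,g(B(n)),\qquad g(t)=e(-\beta\{t\}).$$
The Fej\'er mean of $g$ of order $\lfloor\ell^3\rfloor$ is bounded by $1$, and it is within $O(1/\ell)$ of $g(t)$ when $\norm t\geq1/\ell$. By \eqref{claim} and the Erd\H{o}s--Tur\'an inequality, only $O(N/\ell)$ integers $n\leq N$ have $\norm{B(n)}<1/\ell$. So we may replace $g$ by its Fej\'er mean. Applying \eqref{claim} with $A=4$ to each Fourier term gives $m_N\ll1/\ell$.

Suppose now that $|\beta|<\kappa$ and $|m_N|\geq2/\ell$. Cut $[1,N]$ into intervals of length $\lfloor\sqrt N\rfloor$ and a remainder. The function $r$ is constant on all but at most $B(N)$ of these intervals. So on one of them the average of $e(\alpha n+\beta n^2)$ has modulus at least $1/\ell$. The integer $m$ in Weyl's inequality satisfies $m|\beta|<1/2$, and hence $|\beta|\leq\ell^{O(1)}/N$.

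The term $\beta r(n)$ is then $O(N^{-1/2})$ and can be dropped. Weyl's inequality on $[1,N]$ gives $|\beta|\leq\ell^{O(1)}/N^2$, and the Kusmin--Landau inequality gives $|\alpha|\leq\ell^{O(1)}/N$. Therefore, by van der Corput's lemma,
$$m_N=\int_0^1e(N\alpha t+N^2\beta t^2)\,dt+O(N^{-1/2})\ll R_N^{-1/2}+N^{-1/2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curve}(i)]
Let $\chi_N$ be the Fourier multiplier of the average over $[0,N)\times[0,N^2)$. Then $\chi_N\ll1/R_N$, and both $\chi_N$ and $m_N$ equal $1+O(R_N)$. Fix $\rho>1$ and let $N$ run over the integers $\lfloor\rho^j\rfloor\geq2$. By Proposition~\ref{weyl}, uniformly in $\alpha$ and $\beta$,
$$\sum_N|m_N-\chi_N|^2\ll\sum_N\Bigl((\log N)^{-2}+\min(R_N^2,R_N^{-1})\Bigr)\ll_\rho1.$$
By the spectral theorem, the difference of the two averages of $f$ tends to $0$ almost everywhere along these $N$. The averages over boxes converge almost everywhere, to a limit independent of $\rho$. Since $f$ is bounded, letting $\rho\to1$ along a sequence gives convergence along all $N$.
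\end{proof}

\section{The case of two functions}
With two functions we no longer multiply examples. Instead we translate and reflect the previous example by an amount that varies slowly from place to place.

\begin{definition}
A sequence $(\Phi_N)$ of nonempty finite subsets of $\Z^k$ is \emph{thin} if for all $\eta>0$ and $n$ there are $L\geq1/\eta$ and $0<\theta\leq\eta/L$ with the following property. For each $t\in\R$ there is $N\geq n$ such that
$$L\leq|v|\leq3L\quad\text{and}\quad\norm{\theta|v|^2-t}\leq\eta\qquad\text{for all }v\in\Phi_N.$$
\end{definition}

\begin{proposition}\label{thin}
If $(\Phi_N)$ is thin, there are an ergodic $\Z^k$-action and a function $f$ with values $\pm1$ for which \eqref{bourgain} has upper limit $1$ and lower limit $-1$ almost everywhere.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the compact set of laws of stationary fields $u\colon\Z^k\to\{\pm1\}$ that are invariant under the reflection $v\mapsto-v$ and under $u\mapsto-u$. For $\sigma=\pm1$ and $n\geq1$, let $\mathcal V_{\sigma,n}$ consist of the laws in $\mathcal M$ under which, with probability greater than $1-1/n$,
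\begin{equation}\label{event}
\sigma\avg_{v\in\Phi_N}u(v)u(-v)>1-1/n\quad\text{for some }N\geq n.
\end{equation}
These sets are open, and it suffices to prove that they are dense. Indeed, by Baire's theorem some law then lies in all of them, and almost every ergodic component of that law gives the result, with $f(u)=u(0)$.

Fix $\lambda\in\mathcal M$, $\sigma$, $n$ and a finite set $F\subset\Z^k$. Periodize $\lambda$ on a box whose sides are large distinct odd primes. This gives a random function $u$ on a cyclic quotient $Z$ of $\Z^k$ of odd order, whose law on $F\cup(-F)$ is as close to $\lambda$ as we wish.

Let $Q=2|Z|$ and fix an isomorphism $t\mapsto(s(t),\varepsilon(t))$ from $\Z/Q\Z$ to $Z\times\Z/2\Z$. Take an independent uniform $z\in Z$, and put
$$u_t(v)=\begin{cases}u(z+v+s(t))&\text{if }\varepsilon(t)=0,\\ \sigma u(-z-v-s(t))&\text{if }\varepsilon(t)=1.\end{cases}$$
For each $t$, the law of $u_t$ on $F$ is close to $\lambda$. Define $\tau$ by $s(\tau)=-2z$ and $\varepsilon(\tau)=1$. Substitution gives
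\begin{equation}\label{mirror}
u_t(v)\,u_{\tau-t}(-v)=\sigma\qquad\text{for all }t\text{ and }v.
\end{equation}

We now let $t$ depend on $v$. Let $\eta$ be small in terms of $Q$, $F$, $n$ and the desired approximation. Take $L$ and $\theta$ from the definition, and put $D=\lceil L/\sqrt\eta\rceil$. Choose $y\in(\Z/D\Z)^k$, $\zeta\in[0,\sqrt\eta]^k$ and $\xi\in\T$ uniformly, independently of each other and of $u,z$. With $[\cdot]$ denoting the representative in $[0,D)^k$, put
$$h(v)=\theta\bigl|[y+v]\bigr|^2+\zeta\cdot[y+v]+\xi\in\T.$$
Let $H(v)\in\Z/Q\Z$ be the integer nearest to $Qh(v)$, and set $u'(v)=u_{H(v)}(v)$. This field is stationary, since a translation only changes $z$ and $y$.

With probability $1-O(\sqrt\eta)$ we have $[y+v]=[y]+v$ for all $|v|\leq3L$. In that case, for these $v$,
\begin{equation}\label{taylor}
h(v)=h(0)+(2\theta[y]+\zeta)\cdot v+\theta|v|^2,\qquad|2\theta[y]+\zeta|=O(\sqrt\eta).
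\end{equation}
The variable $h(0)$ is uniform and independent of $u,z,y,\zeta$. Hence $H$ is constant on $F\cup\{0\}$ with probability tending to $1$ as $\eta\to0$. So the law of $u'$ on $F$ is close to $\lambda$.

By thinness we can choose $N\geq n$, depending measurably on $z$ and $h(0)$ only, such that every $v\in\Phi_N$ satisfies $L\leq|v|\leq3L$ and
$$\norm{2h(0)+2\theta|v|^2-\tau/Q}\leq2\eta.$$
By \eqref{taylor}, $h(v)+h(-v)$ is then within $2\eta$ of $\tau/Q$. So $H(v)+H(-v)=\tau$, unless $Qh(v)$ lies within $2Q\eta$ of a half-integer.

Condition on $z$, $y$ and $h(0)$. Some coordinate of $v$ has modulus at least $L/\sqrt k$, so the corresponding term of $\zeta\cdot v$ is uniform on an interval of length at least $1$. Thus $h(v)$ has density at most $2$, and the exception has probability $O(Q\eta)$. By \eqref{mirror} and Markov's inequality, $u'$ satisfies \eqref{event} with probability greater than $1-1/n$.

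Finally, apply an independent random reflection and a random change of sign to $u'$. This preserves \eqref{event} and, taking $F$ symmetric, the approximation to $\lambda$. The new law lies in $\mathcal V_{\sigma,n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{double}]
(i) The annulus $\Phi_N$ has about $N^{k-1}\omega_N$ points, of which $O(N^{k-1})$ lie within a bounded distance of its boundary. So the annuli form a F{\o}lner sequence.

For a measure preserving $\R^k$-action, the averages of a bounded function over spheres converge almost everywhere as the radius tends to infinity. This is due to Jones \cite{J} for $k\geq3$ and to Lacey \cite{La} for $k=2$. Apply it to the suspension of a $\Z^k$-action. Averages over solid annuli are convex combinations of spherical averages, and they differ from the averages over $\Phi_N$ by $o(1)$ uniformly. So $(\Phi_N)$ is $1$-good.

Let $L$ be a large integer and $\theta=L^{-2}$. As $N$ runs from $L$ to $2L$, the number $\theta N^2$ runs from $1$ to $4$ in steps of size $O(1/L)$. On $\Phi_N$ we have $\theta|v|^2=\theta N^2+O(\omega_N/N)$. So the sequence is thin, and Proposition~\ref{thin} applies.

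(ii) For integers $0\leq i<j$ and a large integer $L$, put $\theta=L^{-3/2}$ and
$$\Phi_{j,i}=\{L<n\leq2L:\ i/j\leq\{\theta n^2\}<(i+1)/j\}.$$
For each integer $h\neq0$, van der Corput's second derivative test \cite{GK} gives
$$\sup_\alpha\Bigl|\avg_{L<n\leq2L}e(h\theta n^2+\alpha n)\Bigr|\ll_hL^{-1/4}.$$
Approximate the indicator of $[i/j,(i+1)/j)$ from above and below by trigonometric polynomials. We can then choose $L=L_j\geq j^4$ such that, for all $i$, we have $|\Phi_{j,i}|\geq L/(2j)$ and
$$\sup_\alpha\Bigl|\avg_{n\in\Phi_{j,i}}e(\alpha n)-\avg_{L<n\leq2L}e(\alpha n)\Bigr|\leq2^{-j}.$$
List the sets $\Phi_{j,i}$ in lexicographic order. This sequence is thin. It is F{\o}lner because $\Phi_{j,i}$ is a union of $O(\sqrt L)$ intervals.

In any system, the difference of the averaging operators over $\Phi_{j,i}$ and over $(L_j,2L_j]$ has norm at most $2^{-j}$ on $L^2$ and at most $2$ on $L^1$. By interpolation, its norms on $L^p$ are summable over $(j,i)$ for $1<p\leq2$. The pointwise theorem now follows from Birkhoff's.
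\end{proof}

\section{The case of cubes}
We identify $\epsilon\in\{0,1\}^d$ with a subset of $\{1,\dots,d\}$ and write $T_\epsilon^n=\prod_{i\in\epsilon}T_i^{n_i}$. Functions are taken real valued, and $\CI(T)$ is the $\sigma$-algebra of $T$-invariant sets. For a nonempty set $\alpha$, let $\nnorm\cdot_\alpha$ be Host's box seminorm for the $T_i$, $i\in\alpha$. We need two known facts.
\begin{enumerate}
\item[(F1)] The averages of $\int\prod_{\epsilon\subset\alpha}T_\epsilon^nf\,d\mu$ over boxes in $\Z^\alpha$ tend to $\nnorm f_\alpha^{2^{|\alpha|}}$ as the sides tend to infinity, uniformly in the position of the box. See \cite[Theorem 1.1]{C} and \cite[Lemma 1]{H}.
\item[(F2)] Every system has an extension in which, for all nonempty $\alpha$, the condition $\E(f\mid\bigvee_{i\in\alpha}\CI(T_i))=0$ implies $\nnorm f_\alpha=0$. See \cite[Theorem 3.3]{C}.
\end{enumerate}

For bounded $f$ put
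$$C_Hf(x)=\sup\Bigl|\avg_{h\in[0,H)^\alpha}f(T_\alpha^hx)\prod_{i\in\alpha}b_i(h)\Bigr|,\qquad p_\alpha(f)=\limsup_{H\to\infty}\int C_Hf\,d\mu.$$
The supremum is over functions $b_i$ with values in $[-1,1]$ such that $b_i$ does not depend on $h_i$. Then $p_\alpha$ is a seminorm and $p_\alpha(f)\leq\norm f_1$.

Applying the Cauchy--Schwarz inequality once for each $i\in\alpha$, and then integrating, we get
$$\int(C_Hf)^{2^{|\alpha|}}d\mu\leq\avg_{h,h'\in[0,H)^\alpha}\int\prod_{\epsilon\subset\alpha}T_\epsilon^{h'-h}f\,d\mu.$$
So $p_\alpha(f)\leq\nnorm f_\alpha$ by (F1).

Below, $(\Phi_N)$ is either a $1$-good F{\o}lner sequence or the family of boxes in Theorem~\ref{cubes}.

\begin{proposition}\label{upper}
Let $|\alpha|=r\geq1$, and assume that $|f_\epsilon|\leq1$ for $\epsilon\neq\alpha$. Then
$$\int\limsup_N\Bigl|\avg_{n\in\Phi_N}\prod_{0<|\epsilon|\leq r}T_\epsilon^nf_\epsilon\Bigr|\,d\mu\leq p_\alpha(f_\alpha).$$
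\end{proposition}

\begin{proof}
By the F{\o}lner property, we may replace $n$ by $n+h$ and average over $h\in[0,H)^\alpha$. Every $\epsilon\neq\alpha$ in the product omits some $i\in\alpha$, and its factor does not depend on $h_i$. The integrand is therefore at most
$$\lim_N\avg_{n\in\Phi_N}C_Hf_\alpha(T_\alpha^nx).$$
This limit exists almost everywhere, and its integral is $\int C_Hf_\alpha\,d\mu$. Let $H\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubes}]
We pass to the extension in (F2) and show, by induction on $r$, that the averages in Proposition~\ref{upper} converge almost everywhere for all bounded functions. For $r=0$ the product is empty.

Let $|\alpha|=r\geq1$ and fix the functions $f_\epsilon$ with $\epsilon\neq\alpha$. By Proposition~\ref{upper}, the functions $f_\alpha$ for which convergence holds form a $p_\alpha$-closed subspace of $L^\infty(\mu)$. By (F2) and the two bounds on $p_\alpha$, the products $\prod_{i\in\alpha}g_i$, with $g_i$ bounded and $T_i$-invariant, span a $p_\alpha$-dense subspace.

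So we may assume that every $f_\alpha$ with $|\alpha|=r$ is such a product. Then $T_\alpha^nf_\alpha=\prod_{i\in\alpha}T^n_{\alpha\setminus\{i\}}g_i$. Up to a factor independent of $n$, the average now has the same form with $r-1$ in place of $r$. The case $r=d$ is the theorem.
\end{proof}

\begin{proposition}\label{large}
Let $d=2$. For every $K$ there are a system, functions $f_\epsilon$ with values $\pm1$, and $K$ boxes $[0,N_1)\times[0,N_2)$ with sides at least $K$, over which the averages \eqref{cube} are $1/3$-separated in $L^2$.
\end{proposition}

\begin{proof}
Let $R$ be a large even integer, and let $X=\T^K\times\T^K\times\{0,1\}^K$ carry Haar measure, with points $(x,y,c)$. Write $l'=K+1-l$. Let $T_1$ add $R^{1-2l}$ to each $x_l$, and let $T_2$ add $R^{1-2l'}$ to each $y_l$. With $\chi=\mathbf 1_{[0,1/2)}$, take all three functions equal to
$$f=(-1)^{\sum_lc_l\chi(x_l)\chi(y_l)}.$$
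Then
$$T_1^nf\cdot T_2^mf\cdot T_1^nT_2^mf=f\cdot(-1)^{\sum_lc_l\Delta_l(n)\Delta'_l(m)},$$
where $\Delta_l(n)=\chi(x_l+nR^{1-2l})-\chi(x_l)$, and $\Delta'_l$ is defined likewise from $y_l$.

Consider the box $[0,R^{2i})\times[0,R^{2i'})$, where $1\leq i\leq K$. Outside a subset of $X$ of measure $O(K/R)$, the functions $\Delta_l$ with $l>i$ and $\Delta'_l$ with $l<i$ vanish on this box. The product $\Delta_i\Delta'_i$ is odd on exactly a quarter of it. So the average equals $f\cdot(1-c_i/2)$ outside that subset. These $K$ functions are at mutual distance $1/\sqrt8>1/3$, which proves the claim for large $R$.
\end{proof}

\end{document}
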